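\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\thesection.\arabic{punct}}
\newcommand{\punct}[1]{\par\medskip\refstepcounter{punct}{\bf\boldmath\thepunct. #1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\F{\mathbb F}\def\C{\mathbb C}\def\V{\mathbb V}\def\HH{\mathbb H}\def\kk{\Bbbk}
\def\W{\mathbf W}\def\cF{\mathcal F}\def\cN{\mathcal N}
\def\GL{\mathrm{GL}}\def\Sp{\mathrm{Sp}}\def\OO{\mathrm O}\def\U{\mathrm U}
\def\GLL{\overline{\mathrm{GL}}}\def\Gf{G_{\mathrm{fin}}}
\def\la{\langle}\def\ra{\rangle}\def\sm{\smallskip}
\def\kappa{\varkappa}\def\epsilon{\varepsilon}\def\phi{\varphi}
\def\le{\leqslant}\def\ge{\geqslant}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}

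\begin{document}

\begin{center}
\Large\bf Unitary duals of infinite-dimensional classical groups over finite fields
and Howe duality
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small Let $\GLL$ be the group of measure-preserving continuous linear automorphisms of the
locally compact $\F_q$-space $\V=\F_q((t))$. We classify its unitary representations.
Each of them is a direct sum of irreducible ones. An irreducible representation is either
induced from the stabilizer of a flag of two compact open subspaces, or occurs in $L^2(\V^n)$,
where it corresponds to an irreducible representation of $\GL(n,\F_q)$. This replaces Neretin's
upper estimate of the unitary dual by an exact list and settles both of his conjectures on it.
For odd $q$ we also obtain the complete classification for the symplectic, orthogonal and
unitary groups of locally compact spaces.}

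\section{Formulation of results}

The groups are defined in Subsect.~\ref{ss:notation}, the theorems are stated in
Subsect.~\ref{ss:Z}--\ref{ss:triples}, and earlier work is discussed in
Subsect.~\ref{ss:links}.

\punct{Introduction.}
Let $\F$ be the field of order $q$ and characteristic $p$. Regard $\V=\F((t))$ as a locally
compact linear space over $\F$, and let $\GLL$ be the group of its continuous linear
automorphisms that preserve Haar measure.

Neretin \cite{N} proved that $\GLL$ has type I, and he attached a number $z\in[0,1]$ to each
irreducible unitary representation. He found all irreducible representations with $z=0$. For
$z>0$ he showed that an irreducible representation is determined by a triple $(z,k,\tau)$, where
$\tau$ is an irreducible representation of $\GL(k,\F)$. The question of which triples occur was
left open. It is the subject of Conjectures 1.12 and 1.18 of \cite{N}.

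We complete the classification. For $n\ge0$ and an irreducible representation $\pi$ of
$\GL(n,\F)$, consider the $L^2$-functions $\phi$ on $\V^n=\Hom(\F^n,\V)$ with values in the
space of $\pi$ such that
\begin{equation}
\phi(v\kappa^{-1})=\pi(\kappa)\phi(v),\qquad \kappa\in\GL(n,\F).
\label{eq:model}
\end{equation}
The group $\GLL$ acts on them by $\phi(v)\mapsto\phi(g^{-1}v)$. We prove the following.

\sm
--- These representations are irreducible and pairwise inequivalent. They have $z=q^{-n}$, and
there are no other irreducible representations with $z\ne0$.

\sm
--- A triple $(q^{-n},k,\tau)$ occurs if and only if $n\ge k+\ell(\tau)$, where $\ell(\tau)$ is
the length of the first row of a Young diagram attached to $\tau$.

\sm
--- Every unitary representation is a direct sum of irreducible ones.

\sm
--- For odd $q$ there is a classification of the same kind for the symplectic, orthogonal and
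unitary groups. The role of $\GL(n,\F)$ passes to finite orthogonal, symplectic and unitary
groups respectively, and negative values of $z$ appear.

\sm
The main step is the completeness of the list. We embed the group into itself in such a way that
any irreducible representation with $z\ne0$ occurs in the restriction of the {\it spherical}
representation with the same $z$. This restriction can be computed.

\punct{Notation. The groups.}\label{ss:notation}
We treat four {\it types} at once. A type specifies a field $\kk$ and a kind of form $B$:

\sm
$\GL$: $\kk=\F$, and there is no form;

$\Sp$: $\kk=\F$, and $B$ is alternating;

$\OO$: $\kk=\F$, and $B$ is symmetric;

$\U$: $\kk=\F_{q^2}$, and $B$ is skew-Hermitian (a multiple of a Hermitian form).

\sm\noindent
{\it In type $\GL$ the number $q$ is arbitrary; in the other types it is odd.} Forms are linear
in the first argument, and $B(w,v)=\epsilon\overline{B(v,w)}$ with $\epsilon=\pm1$. In type
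$\GL$ we put $\epsilon=1$, and all conditions that refer to a form are void. A {\it space} is a
linear space over $\kk$ with a nondegenerate form of the given type. Direct sums of spaces are
orthogonal. For a finite-dimensional space $X$, let $\Gamma(X)$ be its isometry group.

Let $\HH$ be the space of sums $\sum_{i\ge1}(x_ie_i+y_if_i)$, with $x_i,y_i\in\kk$ and only
finitely many $y_i\ne0$. The form is given by $B(e_i,f_j)=\delta_{ij}$ and
$B(e_i,e_j)=B(f_i,f_j)=0$. The subspace $L=\{y=0\}$ carries the product topology and is open.
Fix any finite-dimensional space $A$ and put
$$\V=A\oplus\HH.$$
Let $G$ be {\it the group of continuous linear automorphisms of $\V$ preserving the form and the
Haar measure}. In type $\GL$ this is $\GLL$ for every $A$. The other types include, for odd $q$,
all the groups listed in \cite[Subsect.~1.12]{N}.

A {\it flag} is a pair $\W=(W_-\subset W_+)$ of compact open subspaces of $\V$, with
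$W_+=W_-^\perp$ if there is a form. Put $|\W|=\dim W_+/W_-$. Let $P(\W)\subset G$ be the
stabilizer of $\W$, and let $Q(\W)$ be the kernel of its action on $W_+/W_-$. Then
$$P(\W)/Q(\W)=\Gamma(W_+/W_-).$$
We give $G$ the topology in which the groups $Q(\W)$ form a base of neighborhoods of $1$.
Representations are unitary and strongly continuous. For a finite group $K$, the set of classes
of its irreducible representations is $\widehat K$. We fix a nontrivial additive character
$\psi$ of $\F$.

\punct{The central operator and its spectrum.}\label{ss:Z}
Let $s_m\in G$ send $e_m\mapsto f_m$ and $f_m\mapsto\epsilon e_m$, and fix $A$ and the other
basis vectors.

\begin{proposition}\label{pr:Z}
For any representation $\rho$ of $G$ the operators $\rho(s_m)$ converge weakly to a
self-adjoint operator $Z$ commuting with $\rho(G)$.
\end{proposition}

In type $\GL$ this is the operator $\mathfrak Z$ of \cite[Subsect.~1.7]{N}. In an irreducible
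representation it is a scalar $z$. The following table defines a set $\Sigma\subset[-1,1]$ and,
for each $z\in\Sigma$, a finite group $K_z$ and an integer $r(z)$. Here $n=0,1,2,\dots$.
$$
\begin{array}{c|c|c|c}
\text{type}& z\in\Sigma & K_z & r(z)\\ \hline
\GL & q^{-n} & \GL(n,\F) & n\\
\Sp & \pm q^{-n},\ z\ne-1 & \OO^\pm(2n,\F) & 2n\\
\OO & \pm q^{-n} & \Sp(2n,\F) & 2n\\
\U & (-q)^{-n} & \U(n,\F_{q^2}) & n
\end{array}
$$
The groups $\OO^+$ and $\OO^-$ are those of the split and the nonsplit form.

\begin{theorem}\label{th:spectrum}
In any representation of $G$ the spectrum of $Z$ lies in $\Sigma\cup\{0\}$.
\end{theorem}

\punct{The oscillator series.}
For each $z\in\Sigma$ we construct in Subsect.~\ref{ss:finite}--\ref{ss:limit} a representation
$\omega_z$ of $G\times K_z$ in which $Z=z$. In type $\GL$ it is the natural representation in
$L^2(\V^n)$. In the other types it is an inductive limit of finite Weil representations. For
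$\pi\in\widehat K_z$ define a representation of $G$ by
$$\rho_{z,\pi}=(\omega_z\otimes\pi)^{K_z}.$$
In type $\GL$ this is (\ref{eq:model}).

\begin{theorem}\label{th:howe}
The operators $\omega_z(\kappa)$, $\kappa\in K_z$, form a basis of the commutant of
$\omega_z(G)$. Consequently the representations $\rho_{z,\pi}$ are nonzero, irreducible and
pairwise inequivalent, and
$$\omega_z\simeq\bigoplus_{\pi\in\widehat K_z}\rho_{z,\pi}\boxtimes\pi^*.$$
\end{theorem}

\punct{The induced series. The classification.}
The set of flags is countable. In type $\GL$ its $G$-orbits are labelled by the volumes of $W_-$
and $W_+$. In the other types they are labelled by $|\W|\in\{a,a+2,a+4,\dots\}$, where $a$ is the
dimension of the anisotropic part of $A$. For an irreducible representation $\tau$ of
$\Gamma(W_+/W_-)$, let $I(\W,\tau)$ be the representation of $G$ unitarily induced from the
representation $\tau$ of $P(\W)$.

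\begin{proposition}\label{pr:induced}
The representations $I(\W,\tau)$ are irreducible and have $Z=0$. Two of them are equivalent if
and only if the pairs $(\W,\tau)$ are $G$-conjugate.
\end{proposition}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $G$ be of any of the four types.

\sm
{\rm a)} Every irreducible unitary representation of $G$ is equivalent to exactly one of the
following:

\sm
--- $\rho_{z,\pi}$, where $z\in\Sigma$ and $\pi\in\widehat K_z$;

--- $I(\W,\tau)$, where $(\W,\tau)$ is taken up to conjugacy.

\sm
{\rm b)} Every unitary representation of $G$ is a direct sum of irreducible ones.
\end{theorem}

{\sc Remark.} In type $\GL$ the model also gives the tensor products within the oscillator
series. Since $L^2(\V^n)\otimes L^2(\V^m)=L^2(\V^{n+m})$, Frobenius reciprocity shows that
$\rho_{q^{-n},\pi}\otimes\rho_{q^{-m},\pi'}$ is a finite sum of representations
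$\rho_{q^{-n-m},\sigma}$. The multiplicity of such a summand is that of $\pi\boxtimes\pi'$ in the
restriction of $\sigma$ to $\GL(n,\F)\times\GL(m,\F)$. \hfill$\boxtimes$

\punct{The triples $(z,k,\tau)$.}\label{ss:triples}
Let $G=\GLL$, and let $\rho$ be irreducible with $z>0$. In the triple of
\cite[Subsect.~1.8]{N}, $k$ is the least value of $|\W|$ for which $\rho$ has nonzero
$Q(\W)$-fixed vectors, and $\tau$ is the representation of $P(\W)/Q(\W)\simeq\GL(k,\F)$ on these
vectors.

Recall from \cite{Zel} that an irreducible representation $\pi$ of $\GL(n,\F)$ is labelled by a
family of Young diagrams $\lambda(c)$. Here $c$ runs over the cuspidal representations of all
groups $\GL(d_c,\F)$, and $\sum d_c|\lambda(c)|=n$. Let $\mathbf 1$ be the trivial character of
$\GL(1,\F)$. We normalize the labels so that the trivial representation has the one-row diagram
$\lambda(\mathbf 1)=(n)$. Denote by $\ell(\pi)\ge0$ the length of the first row of
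$\lambda(\mathbf1)$. Deleting this row gives the label of a representation $\pi^\flat$ of
$\GL(n-\ell(\pi),\F)$.

\begin{theorem}\label{th:triples}
The triple of $\rho_{q^{-n},\pi}$ is $(q^{-n},\,n-\ell(\pi),\,\pi^\flat)$. A triple $(z,k,\tau)$
with $z>0$ comes from a unitary representation of $\GLL$ if and only if
$$z=q^{-n}\quad\text{for an integer}\quad n\ge k+\ell(\tau).$$
\end{theorem}

Theorem \ref{th:spectrum} proves Conjecture 1.12 of \cite{N}, which says that $z$ is $0$ or a
power of $p^{-1}$. Conjecture 1.18 says that for fixed $(k,\tau)$ the admissible $z>0$ are the
numbers $p^{-l}$ with $l\ge m(k,\tau)$, for an unspecified $m(k,\tau)$. By Theorem
\ref{th:triples} this is true with $q$ in place of $p$ (so the change is necessary when
$q\ne p$), and $m(k,\tau)=k+\ell(\tau)$.

\punct{Links with other works.}\label{ss:links}

\sm
{\sc A. The group $\GLL$.} In type $\GL$, Propositions \ref{pr:Z} and \ref{pr:induced}, the
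inequality $z\ge0$, and the list of irreducible representations with $z=0$ are due to Neretin
\cite{N}. So is a version of Lemma \ref{l:mautner} below. We include proofs because we need all
four types. Neretin also proposed the Howe duality problem and the study of the isometry groups
\cite[Subsect.~1.9, 1.12]{N}. Earlier he had obtained spherical representations of $\GLL$ from
$L^2$ on a Grassmannian \cite{N-Gr}, and had studied the Weil representation of the
infinite-dimensional symplectic group \cite{N-Weil}.

The classifications of Olshanski \cite{O-semi} and Tsankov \cite{Tsa} concern other completions
of $\GL(\infty,\F)$. Tsankov's general theorem does not apply to $G$, since $Q(\W)$ has infinitely
many double cosets in $G$. Our use of weak limits and of distant transpositions follows
Olshanski's semigroup method.

\sm
{\sc B. Howe duality.} Theorem \ref{th:howe} is a finite-field counterpart of Olshanski's
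dualities for infinite-dimensional real groups \cite{O-Howe}. For two finite groups the Howe
correspondence is not a bijection; see, e.g., \cite{Kriz}. The number $n-\ell(\pi)$ is the strict
tensor rank of Gurevich and Howe, and $\pi\mapsto\pi^\flat$ inverts their eta correspondence
\cite{GH}; see also \cite{GLT}. Thus the computation with finite groups in Section
\ref{s:triples} is known.

\sm
{\sc C. Positivity and categories.} Theorem \ref{th:spectrum} rests on the positive definiteness
of $z^{\rk b}$ on groups of matrices $b$. Closely related results are known for the kernels
$z^{\rm distance}$ on distance-regular graphs \cite{KOT}, \cite{Voit}, and for ergodic measures on
infinite matrices \cite{BQ}. In our setting such results concern only spherical functions. The
category of linear relations with a parameter, which governs \cite{N}, is also the one Knop used
to interpolate the representations of $\GL(n,\F)$ \cite{Knop}; see \cite{HS} for other classical
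groups. This suggested the form of the answer, and Lemma \ref{l:swap} is a group version of the
zigzag identity for dual objects. Categories are not used in the proofs.

\punct{Plan of the proofs.}
Section \ref{s:Z} contains preliminaries and the proof of Proposition \ref{pr:Z}. Theorem
\ref{th:spectrum} is proved in Section \ref{s:spectrum}, and Theorem \ref{th:howe} in Section
\ref{s:osc}. Proposition \ref{pr:induced} and Theorem \ref{th:main} are proved in Section
\ref{s:complete}, and Theorem \ref{th:triples} in Section \ref{s:triples}. We use freely Witt's
extension theorem and the Bruhat decomposition for finite classical groups; see \cite{Tay}.

\section{Fixed vectors and the central operator}\label{s:Z}

In this section $\rho$ is any representation of $G$ in a Hilbert space $H$. We write $H(\W)$ for
the subspace of $Q(\W)$-fixed vectors.

\punct{Finitary elements.}
Put
$$\Lambda_N=\mathrm{span}(e_1,\dots,e_N),\qquad Y_N=\mathrm{span}(e_i,f_i: i\le N),\qquad
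X_N=A\oplus Y_N.$$
Let $\HH_N$ be the closed span of the $e_i,f_i$ with $i>N$, and let $L_N=L\cap\HH_N$. We extend
elements of $\Gamma(Y_N)$ and $\Gamma(X_N)$ to $\V$ by the identity. The union of the groups
$\Gamma(X_N)$ is denoted by $\Gf$.

Write $\W\prec\W'$ if $W'_-\subset W_-\subset W_+\subset W'_+$. In this case
$Q(\W')\subset Q(\W)$ and $H(\W)\subset H(\W')$. Let
$$\W^N=(L_N\subset X_N\oplus L_N),\qquad Q_N=Q(\W^N),\qquad H_N=H(\W^N).$$
Any flag satisfies $\W\prec\W^N$ for large $N$, and then $W_\pm=(W_\pm\cap X_N)\oplus L_N$. So
the $Q_N$ form a base of neighborhoods of $1$. Witt's theorem in $X_N$ gives the description of
orbits of flags stated above.

The union of the $H_N$ is dense in $H$. Indeed, for large $N$ the orbit $\rho(Q_N)\xi$ lies in a
small ball around $\xi$, and the vector of least norm in its closed convex hull is $Q_N$-fixed.

\begin{lemma}\label{l:dense}
The subgroup $\Gf$ is dense in $G$.
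\end{lemma}

{\sc Proof.} Let $g\in G$ and $\W=\W^k$. Take $N\ge k$ with $g\W\prec\W^N$. Since $g$ preserves
volume, $W_-\cap X_N$ and $gW_-\cap X_N$ have equal dimensions. Hence there is a linear bijection
$W_+\cap X_N\to gW_+\cap X_N$ that matches these two subspaces and induces the same map
$W_+/W_-\to gW_+/gW_-$ as $g$. It is an isometry, because the form factors through these
quotients. By Witt's theorem it extends to $h\in\Gamma(X_N)$, and $h^{-1}g\in Q_k$.
\hfill$\square$

\punct{Charts.}
A {\it chart} is an identification of $\V$, as a topological space with a linear structure and a
form, with a sum $A'\oplus\HH$, where $\dim A'<\infty$. It is given by a subspace $A'$ and vectors
$e'_i,f'_i$. Its {\it flag} is $(L'\subset A'\oplus L')$, where $L'$ is the closed span of the
$e'_i$. Its {\it symmetric group} consists of the finitary permutations of the pairs
$(e'_i,f'_i)$, acting trivially on $A'$. Since $A$ was arbitrary, whatever is proved for the
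initial chart holds for all charts.

Every flag $\W\prec\W^N$ is the flag of a chart. Take for $A'$ a complement of $W_-\cap X_N$ in
$W_+\cap X_N$. Take for the $e'_i$ a basis of $W_-\cap X_N$, followed by $e_{N+1},e_{N+2},\dots$.
Take for the $f'_i$ a basis of a complement of $W_+\cap X_N$ in $X_N$, followed by
$f_{N+1},f_{N+2},\dots$. If there is a form, make these choices according to a Witt
decomposition.

\begin{lemma}\label{l:mautner}
Let $\W$ be the flag of a chart. Then $H(\W)$ is the space of vectors fixed by the symmetric
group of the chart.
\end{lemma}

{\sc Proof.} Consider the initial chart. Its symmetric group lies in $Q_0$. Conversely, let $\xi$
be fixed by the symmetric group, and let $g\in Q_0\cap\Gamma(X_k)$. For $N\ge k$ let $\sigma_N$
exchange the pairs with numbers $i$ and $N+i$ for all $i\le k$. The element
$g_N=\sigma_Ng\sigma_N^{-1}$ is trivial on $Y_N$, preserves $L_N$, and satisfies
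$(g_N-1)A\subset L_N$. So $g_N\in Q_N$, and
$$\|\rho(g)\xi-\xi\|=\|\rho(g_N)\xi-\xi\|\to0.$$
By Lemma \ref{l:dense}, such elements $g$ are dense in the open subgroup $Q_0$. \hfill$\square$

\punct{Proof of Proposition \ref{pr:Z}.}
Let $\xi,\eta\in H_k$. The elements $s_m$ with $m>k$ are conjugate under $Q_k$, so
$\la\rho(s_m)\xi,\eta\ra$ does not depend on $m>k$. Hence the weak limit $Z$ exists. It is
self-adjoint because $s_m^{-1}\in s_mQ_k$ for $m>k$. Each $g\in\Gf$ commutes with $s_m$ for large
$m$. So $Z$ commutes with $\rho(\Gf)$, and therefore with $\rho(G)$. \hfill$\square$

\punct{Matrix elements.}
Call a chart {\it regular} if, for some $N$, the subspace $A'$ and the first few pairs span
$X_N$, and the remaining pairs are $(e_{N+1},f_{N+1})$, $(e_{N+2},f_{N+2}),\dots$. All regular
charts define the same operator $Z$. For $g\in\Gamma(Y_N)$ put
$$\dist(g)=\dim\Lambda_N/(\Lambda_N\cap g\Lambda_N).$$
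This number does not change when $N$ is increased.

\begin{lemma}\label{l:matrix}
For $\xi,\eta\in H_0$ and $g\in\Gamma(Y_N)$ we have
$$\la\rho(g)\xi,\eta\ra=\la Z^{\dist(g)}\xi,\eta\ra.$$
The same holds in any regular chart, with $H_0$ replaced by $H(\W)$, where $\W$ is the flag of
the chart.
\end{lemma}

{\sc Proof.} Let $d=\dist(g)$. By the Bruhat decomposition, $g=g_1s_1\cdots s_dg_2$, where
$g_1,g_2\in\Gamma(Y_N)$ preserve $\Lambda_N$ and therefore lie in $Q_0$. Conjugating by a
permutation, we see that the left-hand side equals $\la\rho(s_{m_1}\cdots s_{m_d})\xi,\eta\ra$
for any distinct $m_1,\dots,m_d$. Now let these indices tend to infinity one after another.
\hfill$\square$

\section{The spectrum of the central operator}\label{s:spectrum}

We obtain Theorem \ref{th:spectrum} by restricting a representation to finite Abelian subgroups.

\punct{Gauss sums.}\label{ss:gauss}
Let $\cN_N$ be the additive group of $N\times N$ matrices over $\kk$ that are arbitrary in type
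$\GL$, symmetric in type $\Sp$, alternating in type $\OO$, and Hermitian in type $\U$. In the last
three types the condition is $\overline{b_{ji}}=-\epsilon b_{ij}$. The $\F$-valued pairing
$(b,c)=\sum b_{ij}c_{ij}$ on $\cN_N$ is nondegenerate. The formulas
$$h(b)e_i=e_i+\sum_jb_{ij}f_j,\qquad h(b)f_i=f_i$$
define an embedding $h:\cN_N\to\Gamma(Y_N)$, and $\dist(h(b))=\rk b$.

To $z\in\Sigma$ we attach a finite linear space $E$ with a $K_z$-invariant form $\beta$ of rank
$r(z)$. In types $\Sp$, $\OO$, $\U$ it is the defining module of $K_z$, with its symmetric,
alternating or Hermitian form respectively. In type $\GL$ it consists of pairs $x=(x',x'')$ of a
row and a column of length $n$, and
$$\kappa x=(x'\kappa^{-1},\kappa x''),\qquad\beta(x,y)=x'y''.$$
For $x=(x_1,\dots,x_N)\in E^N$, the Gram matrix $\gamma(x)=(\beta(x_i,x_j))$ lies in $\cN_N$ and
has rank at most $r(z)$.

\begin{lemma}\label{l:gauss}
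For $z\in\Sigma$ and $b\in\cN_N$ we have
$$|E|^{-N}\sum_{x\in E^N}\psi\bigl((b,\gamma(x))\bigr)=z^{\rk b}.$$
\end{lemma}

{\sc Proof.} After a linear change of the variables, $b$ is diagonal or, in type $\OO$, a direct
sum of $2\times2$ blocks and zeros. (In type $\GL$ the rows $x'_i$ and the columns $x''_i$ are
changed independently.) The average then factorizes. For $c\in\F^\times$ we have
$$q^{-2}\sum_{s,t\in\F}\psi(cst)=q^{-1},\qquad
q^{-2}\sum_{t\in\F_{q^2}}\psi(ct\bar t)=\frac{1-(q+1)}{q^2}=-q^{-1}.$$
In type $\GL$, and in type $\Sp$ with $z>0$, the quadratic form $\beta(x,x)$ is a sum of $n$ forms
$st$. In type $\Sp$ with $z<0$, one of them is replaced by $t\bar t$. In type $\U$ it is a sum of
$n$ forms $t\bar t$. So each nonzero diagonal entry contributes $z$. In type $\OO$ each block
contributes $|E|^{-2}\sum_{x,y}\psi(c\beta(x,y))=|E|^{-1}=z^2$. \hfill$\square$

\punct{Proof of Theorem \ref{th:spectrum}.}
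For $c\in\cN_N$ consider the polynomial
$$p_c(t)=\sum_{b\in\cN_N}\psi\bigl(-(b,c)\bigr)\,t^{\rk b}.$$
Let $\xi\in H_k$, and define $h(b)$ in the regular chart $X_k\oplus\HH_k$. By Lemma
\ref{l:matrix},
$$\la p_c(Z)\xi,\xi\ra=\Bigl\la\sum_b\psi\bigl(-(b,c)\bigr)\rho(h(b))\xi,\xi\Bigr\ra\ge0,$$
since the sum is $|\cN_N|$ times an orthogonal projection. As $k$ is arbitrary, $p_c(Z)\ge0$. So
$p_c(t)\ge0$ for every $t$ in the spectrum of $Z$. In type $\GL$ we may also sum $\rho(h(b))$ over
the subgroup of matrices supported in the first row. This gives $1+(q^N-1)t\ge0$ for all $N$, so
$t\ge0$ in this type.

Now take $c$ invertible, with $N$ odd in type $\Sp$ and $N$ even in type $\OO$. For $z\in\Sigma$,
Lemma \ref{l:gauss} gives
$$p_c(z)=|\cN_N|\,|E|^{-N}\,\#\{x\in E^N:\gamma(x)=c\}.$$
This vanishes if $r(z)<N$. By the table, there are exactly $N$ such points $z$. Since
$\deg p_c\le N$ and $p_c(0)=1$, we get $p_c(t)=\prod_{r(z)<N}(1-t/z)$. As $N$ grows, these
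polynomials run through the partial products of
$$
\begin{array}{llll}
\GL:&\prod_{i\ge0}(1-q^it),\qquad&\Sp:&(1-t)\prod_{i\ge1}(1-q^{2i}t^2),\\[4pt]
\U:&\prod_{i\ge0}(1-(-q)^it),\qquad&\OO:&\prod_{i\ge0}(1-q^{2i}t^2).
\end{array}
$$
Suppose that a point $t$ of the spectrum is not in $\Sigma\cup\{0\}$. Then no factor vanishes at
$t$, and some factor is negative. The partial product ending with the first negative factor is
negative, a contradiction. \hfill$\square$

\section{Oscillator representations and Howe duality}\label{s:osc}

Fix $z\in\Sigma$, put $K=K_z$, and let $E$ be as in Subsect.~\ref{ss:gauss}. The sets $E^N$ and
$E^\infty$ carry the uniform product probability measures.

\punct{Finite groups.}\label{ss:finite}
For each finite-dimensional space $X$ we define a representation $\omega^X$ of $\Gamma(X)$ in a
finite-dimensional Hilbert space $\cF_X$, with $\cF_0=\C$. These representations will have the
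following properties.

\sm
(W1) $\cF_{X\oplus X'}=\cF_X\otimes\cF_{X'}$, and $\omega^{X\oplus X'}$ restricts to
$\omega^X\boxtimes\omega^{X'}$. The identifications are associative up to scalars.

\sm
(W2) $\cF_{Y_N}=L^2(E)^{\otimes N}=L^2(E^N)$. Permutations of the pairs $(e_i,f_i)$ permute the
variables, and $h(b)$ acts as multiplication by $\psi((b,\gamma(x)))$.

\sm
(W3) If $g\in\Gamma(X\oplus Y_N)$ preserves $\Lambda_N$ and $X\oplus\Lambda_N$ and is trivial on
their quotient, then it fixes all vectors of $\cF_X\otimes1$.

\sm
(W4) The group $K$ acts unitarily in $\cF_X$. The tensor product of this action with the action
in $L^2(E^N)$ by substitutions commutes with $\Gamma(X\oplus Y_N)$.

\sm
{\sc Type $\GL$.} Take $\cF_X=\ell^2(X^n)$ with the natural actions of $\GL(X)$ and $K$. A point
of $Y_N^n$ is $\sum(e_ix'_i+f_iy_i)$, where $x'_i,y_i$ are rows. The element $h(b)$ sends $y_j$ to
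$y_j+\sum_ib_{ij}x'_i$. The Fourier transform in $y$ with the kernel $\psi(\sum y_jx''_j)$ gives
(W2). The function $1$ corresponds to the normalized indicator of $\Lambda_N^n$, which gives (W3).
Properties (W1) and (W4) are clear.

\sm
{\sc Types $\Sp$, $\OO$, $\U$.} We use the following facts from \cite[\S2]{Ger}. Let $M$ be a
finite symplectic space over $\F$ with form $\{\cdot,\cdot\}$, and fix a nontrivial character of
the center of its Heisenberg group. The operators $T(w)$, $w\in M$, of the corresponding
irreducible representation form a basis of the algebra of all operators in its space. The Weil
representation $\mathsf w_M$ is a unitary representation of $\Sp(M)$ in the same space, and
$\mathsf w_M(g)T(w)\mathsf w_M(g)^{-1}=T(gw)$. Let $\chi$ be the quadratic character of
$\F^\times$.

\sm
1) Orthogonal direct sums correspond to tensor products, both for $T$ and for $\mathsf w$.

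\sm
2) If $I\subset M$ is isotropic, the $T(I)$-fixed vectors form the Heisenberg module of
$I^\perp/I$. An element $g$ preserving $I$ acts on them by
$\chi(\det g|_I)\,\mathsf w_{I^\perp/I}(g)$.

\sm
3) Let $M$ be the sum of complementary Lagrangian subspaces $I,I'$. The representation is realized
in functions on $I$, with $T(I)$ acting by translations. An element $g$ preserving $I$ and $I'$
acts by $\phi(x)\mapsto\chi(\det g|_I)\phi(g^{-1}x)$. An element $g$ trivial on $I'$ acts as
multiplication by $\psi(c\{x,gx\})$. The constant $c\in\F^\times$ depends only on the central
character and can be given any value; we take $c=-\epsilon$.

\sm
Apply this to $M=X\otimes_\kk E$ with the form $B\otimes\beta$. In type $\U$ use half of the trace
of this form to $\F$. Let $\omega^X$ be the pullback of $\mathsf w_M$ to $\Gamma(X)$, multiplied
in type $\U$ by the character $(\det g)^{n(q+1)/2}=\pm1$. Then (W1) follows from 1).

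For the other properties take $I=\Lambda_N\otimes E=E^N$. Let $g$ be as in (W3), and put
$a=\det_\kk(g|_{\Lambda_N})$. In types $\Sp$ and $\OO$ we have $\det g|_I=a^{2n}$, which is a
square. In type $\U$ we have $\det_\F g|_I=(a\bar a)^n$ and $\det g=a/\bar a=a^{1-q}$. So
$$\chi({\det}_\F\, g|_I)=a^{n(q^2-1)/2}=(\det g)^{-n(q+1)/2}.$$
In all cases (W3) follows from 2).

For $w=\sum e_i\otimes x_i$ we have
$$\{w,h(b)w\}=\sum\overline{b_{ji}}\,\beta(x_i,x_j)=-\epsilon\,(b,\gamma(x)).$$
By 3), this gives the formula for $h(b)$ in (W2). A permutation of pairs acts by a permutation of
variables times a scalar, and the scalar is $1$ by (W3). Finally, $K$ acts through $\mathsf w$ and
commutes with $\Gamma(X\oplus Y_N)$. By 3), its action in $L^2(E^N)$ differs from the action by
substitutions by a character. This gives (W4).

\punct{The limit.}\label{ss:limit}
By (W1), the maps $\phi\mapsto\phi\otimes1$ from $\cF_{X_N}$ to $\cF_{X_{N+1}}$ are
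$\Gamma(X_N)$-equivariant. So we obtain a representation $\omega_z$ of $\Gf\times K$ in
$$\cF=\cF_A\otimes L^2(E^\infty).$$
By (W3), the group $Q_N\cap\Gf$ fixes $\cF_{X_N}$ pointwise. For $g\in G$ and
$\phi\in\cF_{X_N}$ put $\omega_z(g)\phi=\omega_z(g')\phi$, where $g'\in\Gf\cap gQ_N$ is provided
by Lemma \ref{l:dense}. This extends $\omega_z$ to a continuous representation of $G$. As a
representation of $G$, it does not change if the initial chart is replaced by $X_k\oplus\HH_k$.

In type $\GL$, identify $\ell^2(X_N^n)$, after rescaling, with the functions on $\V^n$ that are
supported on $(X_N\oplus L_N)^n$ and invariant under translations by $L_N^n$. This identifies
$\omega_z$ with $L^2(\V^n)$, whatever chart is used.

The element $s_m$ acts only in the $m$-th factor $L^2(E)$. Hence $Z$ is the scalar
$z'=\la\omega^{Y_1}(s_1)1,1\ra$, which does not depend on $A$. Lemmas \ref{l:matrix} and
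\ref{l:gauss}, together with (W2), give $(z')^{\rk b}=z^{\rk b}$ for all $b$. So $z'=z$, except
in type $\OO$, where $z'=\pm z$. If $z'=-z$, we multiply all $\omega^X$ by the character $\det$.
This preserves (W1)--(W4) and changes the sign of $z'$, since $\det s_m=-1$. From now on $Z=z$ in
$\omega_z$.

\punct{Proof of Theorem \ref{th:howe}.}
Let $\Omega\subset E^\infty$ be the set of sequences in which every element of $E$ occurs. It has
full measure, and $K$ acts on it freely.

Two points $x,y\in\Omega$ with the same infinite Gram matrix lie in one $K$-orbit. Indeed, in
types $\Sp$, $\OO$, $\U$ the form $\beta$ is nondegenerate. So the linear relations among the
$x_i$ can be read from the Gram matrix, and $x_i\mapsto y_i$ defines an isometry of $E$. In type
$\GL$ the same argument gives $\kappa$ with $y'_i=x'_i\kappa^{-1}$, and then
$y'_iy''_j=x'_ix''_j$ forces $y''_j=\kappa x''_j$.

Thus the countable family of functions $\psi((b,\gamma(x)))$, $b\in\bigcup_N\cN_N$, separates the
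points of the standard Borel space $\Omega/K$. Therefore the operators $\omega_z(h(b))$ generate the
von Neumann algebra $L^\infty(\Omega/K)$.

Let $C$ commute with $\omega_z(G)$. Then $C$ is decomposable over $\Omega/K$, the fibres being
$\cF_A\otimes\ell^2(Kx)$. Since $K$ acts freely, there is a unique expansion
$$C=\sum_{\kappa\in K}c_\kappa(x)\,\omega_z(\kappa),\qquad
c_\kappa\in L^\infty(\Omega,\End\cF_A).$$
Finitary permutations of the variables commute with $C$ and with $K$. By uniqueness, each
$c_\kappa$ is invariant under them. By the Hewitt--Savage zero-one law, each $c_\kappa$ is a
constant element of $\End\cF_A$.

It remains to show that the $c_\kappa$ are scalars. In type $\GL$ we may use a chart with $A=0$,
and there is nothing to prove. In the other types, $Y_N$ contains an isometric copy of $A$ for
large $N$. So there is $g\in\Gamma(X_N)$ with $gA\cap A=0$. We have
$$\sum_\kappa[\omega_z(g),c_\kappa]\,\omega_z(\kappa)=0.$$
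Each term is the tensor product of an operator in $\cF_{X_N}$ with the substitution $\kappa$ in the
variables $x_{N+1},x_{N+2},\dots$. These substitutions are linearly independent, so
$[\omega_z(g),c_\kappa]=0$. As an operator in $\cF_{X_N}$, the element $c_\kappa$ is a linear
combination of the $T(w)$ with $w\in A\otimes E$. Since it commutes with $g$, it is also a
combination of the $T(w)$ with $w\in gA\otimes E$. Hence it is a multiple of $T(0)=1$.

So the commutant is the group algebra $\C[K]$, acting faithfully. The remaining assertions follow
from the decomposition of $\C[K]$ into matrix algebras. Representations with different $z$ are
distinguished by $Z$. \hfill$\square$

\section{Completeness of the list}\label{s:complete}

We treat separately the cases $Z=z\in\Sigma$ and $Z=0$, and then deduce Theorem \ref{th:main}.

\punct{An exchange of two copies of $A$.}
Let $d=\dim A$, and let $A^-$ be $A$ with the form $-B$. Choose an isometry
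$Y_d\simeq A^-\oplus A$ under which $\Lambda_d$ becomes the diagonal. (If there is a form, use
dual bases of the diagonal and the antidiagonal.) Then
\begin{equation}
\V=A\oplus\underbrace{A^-\oplus A\oplus\HH_d}_{\HH}.
\label{eq:three}
\end{equation}
Define $u\in\Gamma(X_d)$ by $u(x_1,x_2,x_3)=(x_3,x_2,x_1)$.

\begin{lemma}\label{l:swap}
For any representation $\rho$ and any $\xi\in H_0$ we have
$\la\rho(u)\xi,\xi\ra=\la Z^d\xi,\xi\ra$.
\end{lemma}

{\sc Proof.} Put $\lambda=1/2$ if there is a form, and $\lambda=1$ in type $\GL$. Define a linear
automorphism $a$ of $A\oplus A^-\oplus A$ by
$$(x,x,x)\mapsto(x,0,0),\qquad(0,x,x)\mapsto(0,x,x),\qquad
(x,x,0)\mapsto(0,\lambda x,(\lambda-1)x).$$
If there is a form, $a$ is an isometry. Indeed, with respect to $\mathrm{diag}(1,-1,1)$, the
triples $(1,1,1)$, $(0,1,1)$, $(1,1,0)$ and $(1,0,0)$, $(0,1,1)$, $(0,\frac12,-\frac12)$ both have
the Gram matrix
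$$\begin{pmatrix}1&0&0\\0&0&-1\\0&-1&0\end{pmatrix}.$$
The first two formulas for $a$ show that $a\in Q_0$.

The element $u$ fixes $(x,x,x)$ and exchanges $(0,x,x)$ with $(x,x,0)$. Hence $aua^{-1}$ is
trivial on the first summand $A$ and exchanges $\Lambda_d$ with a complement of $\Lambda_d$ in
$Y_d$. So $aua^{-1}\in\Gamma(Y_d)$ and $\dist(aua^{-1})=d$. Now apply Lemma \ref{l:matrix}.
\hfill$\square$

\punct{The case $z\ne0$.}

\begin{proposition}\label{pr:nonzero}
A nonzero representation $\rho$ with $Z=z\in\Sigma$ contains some $\rho_{z,\pi}$.
\end{proposition}

{\sc Proof.} Take a unit vector $\xi$ in some $H_k$. Passing to the chart $X_k\oplus\HH_k$ changes
neither $Z$ nor $\omega_z$, so we may assume $k=0$. Let $\rho_\xi$ be the cyclic subrepresentation
generated by $\xi$.

Identify $\HH_d$ with $\HH$ by shifting the indices. Then (\ref{eq:three}) gives two embeddings
$j_1,j_3:\Gf\to\Gf$. The element $j_i(g)$ acts as $g$ on the sum of the $i$-th summand and
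$\HH_d$, and trivially on the other two summands. We have $j_3(g)=uj_1(g)u^{-1}$, and $j_1(g)$ is
conjugate to $g$ by a finitary permutation of pairs, which fixes $\xi$. Hence
\begin{equation}
\la\rho(j_3(g))\rho(u)\xi,\rho(u)\xi\ra=\la\rho(g)\xi,\xi\ra.
\label{eq:copy}
\end{equation}
Moreover, $j_3(\Gf)$ lies in the group $G'=\bigcup_N\Gamma(Y_N)$, which acts only on $\HH$.
Consider the closed subspaces
$$H'=\overline{\mathrm{span}}\ \rho(j_3(\Gf))\rho(u)\xi,\qquad
H''=\overline{\mathrm{span}}\ \rho(G')\xi.$$
Both are invariant under the representation $\rho\circ j_3$ of $\Gf$. By (\ref{eq:copy}), {\it the
representation $\rho\circ j_3$ in $H'$ is equivalent to $\rho_\xi$.}

By Lemma \ref{l:matrix}, $\la\rho(g)\xi,\xi\ra=z^{\dist(g)}$ for $g\in G'$. The same lemma gives
the same matrix element for the vector $1$ in the oscillator representation of $G'$ in
$L^2(E^\infty)$, that is, the one built from the space $\HH$. So $H''$ embeds $G'$-equivariantly
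into $L^2(E^\infty)$. Separating the first $d$ variables and using (W1), we get
$$L^2(E^\infty)=\cF_{Y_d}\otimes L^2(E^\infty)=
\cF_{A^-}\otimes\bigl(\cF_A\otimes L^2(E^\infty)\bigr),$$
and here $j_3(g)$ acts as $1\otimes\omega_z(g)$. Thus {\it the representation $\rho\circ j_3$ in
$H''$ embeds into a finite multiple of $\omega_z$.}

The orthogonal projection from $H'$ to $H''$ commutes with $\rho\circ j_3$. It is nonzero, because
$\la\rho(u)\xi,\xi\ra=z^d\ne0$ by Lemma \ref{l:swap}. We obtain a nonzero bounded operator from
$\rho_\xi$ to a multiple of $\omega_z$ that intertwines $\Gf$, and hence $G$. By Theorem
\ref{th:howe}, this multiple is a finite sum of irreducible representations $\rho_{z,\pi}$. So
$\rho_\xi$ contains one of them. \hfill$\square$

\punct{Pairs of flags.}\label{ss:pairs}
Let $\W,\W'\prec\W^N$. Any two flags in $X_N$ lie in a common apartment. In type $\GL$ this means
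that $X_N$ has a basis such that each of the four subspaces $W_\pm\cap X_N$, $W'_\pm\cap X_N$ is
spanned by a part of it. If there is a form, it means that $X_N$ contains mutually orthogonal
hyperbolic pairs such that $W_-\cap X_N$ and $W'_-\cap X_N$ are each spanned by some of their
vectors. Call the vectors so chosen {\it basic}. If there is a form, let $A_0$ be their orthogonal
complement in $X_N$, and let $v^*$ be the partner of a basic vector $v$, scaled so that
$B(v,v^*)=1$. In type $\GL$ put $A_0=0$.

A basic vector $v$ has one of three {\it positions} with respect to $\W$. It is {\it low} if
$v\in W_-$, {\it middle} if $v\in W_+\setminus W_-$, and {\it high} if $v\notin W_+$. Passing to
the partner exchanges low and high vectors and preserves middle ones.

Let $v$ be low or high for $\W$. If there is a form, we always replace a high vector by its
partner. For $m>N$ define $t_m\in G$ as follows:

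\sm
--- if $v$ is low, $t_m$ exchanges $v$ with $e_m$ and, if there is a form, $v^*$ with $f_m$;

--- if $v$ is high, $t_m$ exchanges $v$ with $f_m$.

\sm\noindent
It fixes $A_0$, the other basic vectors, and the other $e_i,f_i$ with $i>N$. In both cases
$t_m\in Q(\W)$.

\begin{lemma}\label{l:orbit}
If $\W'\ne\W$ and $|\W|\le|\W'|$, then the $Q(\W)$-orbit of $\W'$ is infinite.
\end{lemma}

{\sc Proof.} Some basic vector $v$ is low or high for $\W$ and has a different position for
$\W'$. Otherwise $\W'\prec\W$, which forces $\W'=\W$. If $v$ is low, then $e_m$ is the only one of
$e_{N+1},e_{N+2},\dots$ that is not in $t_mW'_-$. If $v$ is high, then $f_m$ is the only one of
$f_{N+1},f_{N+2},\dots$ that is in $t_mW'_+$. So the flags $t_m\W'$ are distinct. \hfill$\square$

\punct{Proof of Proposition \ref{pr:induced}.}
The space of $I(\W_1,\tau_1)$ is an orthogonal sum of fibres indexed by the flags in $G\W_1$. For
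any flag $\W'$, the flags $s_m\W'$ are distinct for large $m$. Hence $Z=0$.

Let $|\W|\le|\W_1|$. The norms of the components of a $Q(\W)$-fixed vector are constant along
$Q(\W)$-orbits. By Lemma \ref{l:orbit}, the space of such vectors is the fibre over $\W$ if
$\W\in G\W_1$, and is zero otherwise. This gives the criterion of equivalence. Further, an operator
commuting with $I(\W,\tau)$ preserves the fibre over $\W$, and is scalar on it by Schur's lemma.
The fibre is cyclic, so the operator is scalar. \hfill$\square$

\punct{The case $z=0$.}

\begin{proposition}\label{pr:zero}
A nonzero representation $\rho$ with $Z=0$ contains some $I(\W,\tau)$.
\end{proposition}

{\sc Proof.} Choose $\W$ with $H(\W)\ne0$ and $|\W|$ minimal. It suffices to show that
$H(\W)\perp H(\W')$ for every flag $\W'\ne\W$ in $G\W$. Indeed, the translates of an irreducible
$P(\W)$-submodule $\tau\subset H(\W)$ are then mutually orthogonal, and they span a copy of
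$I(\W,\tau)$. We use the notation of Subsect.~\ref{ss:pairs}. The two flags have equal numbers of
basic vectors in each position.

\sm
{\it Case 1: some basic vector $v$ is middle for $\W'$ but not for $\W$.} Consider the following
chart with flag $\W'$. The space $A'$ is spanned by $A_0$ and the $\W'$-middle vectors. The $e'_i$
are the $\W'$-low vectors followed by $e_{N+1},\dots$. The $f'_i$ are the $\W'$-high vectors,
suitably ordered and scaled, followed by $f_{N+1},\dots$.

Let $\xi\in H(\W)$, and let $\eta$ be its projection to $H(\W')$. Let $\eta_l$ be the average of
$\xi$ over the permutations of the first $l$ pairs of this chart. By Lemma \ref{l:mautner},
$\eta_l\to\eta$. The elements $t_m$ built from $v$ fix $\xi$. For fixed $l$ and large $m$ they
commute with these permutations, so $\rho(t_m)\eta_l=\eta_l$. Therefore
$\|\rho(t_m)\eta-\eta\|\to0$. But the $t_m$ are conjugate under $Q(\W')$, so this norm does not
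depend on $m$. Hence $\eta$ is fixed by all $t_m$.

Form a new chart by removing $v$ from the spanning set of $A'$ and placing it first among the
$e'_i$ if $v$ is low for $\W$, or first among the $f'_i$ if it is high. If there is a form, also
move $v^*$ to the first place among the $f'_i$. The symmetric group of the new chart lies in the
group generated by $Q(\W')$ and the $t_m$. By Lemma \ref{l:mautner}, $\eta\in H(\W'')$, where
$\W''$ is the flag of the new chart. Since $|\W''|<|\W|$, we get $\eta=0$.

\sm
{\it Case 2: the two flags have the same middle vectors.} Then some basic vector $v$ is low for
$\W$ and high for $\W'$, and some basic vector $w$ is high for $\W$ and low for $\W'$. If there is
a form, take $w=v^*$. Consider the regular chart with the pairs
$(v,w),(e_{N+1},f_{N+1}),\dots$, in which $A'$ is spanned by $A_0$ and the remaining basic
vectors. Let $\W''$ be its flag, and let $s$ be its element $s_1$. Then $\W\prec\W''$ and
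$\W'\prec s\W''$. Hence
$$H(\W)\subset H(\W''),\qquad H(\W')\subset\rho(s)H(\W'').$$
Since $Z=0$, these subspaces are orthogonal by Lemma \ref{l:matrix}. \hfill$\square$

\punct{Proof of Theorem \ref{th:main}.}
By Theorem \ref{th:howe} and Proposition \ref{pr:induced}, the representations in the list are
irreducible and pairwise inequivalent; the two series are distinguished by $Z$.

By Theorem \ref{th:spectrum}, the spectrum of $Z$ in any representation is countable. So the
Hilbert space is the orthogonal sum of the eigenspaces of $Z$, and these are $G$-invariant. By
Propositions \ref{pr:nonzero} and \ref{pr:zero}, every nonzero representation therefore contains
a member of the list. This proves a).

For b), take a maximal family of mutually orthogonal irreducible subrepresentations. The
orthogonal complement of their sum contains no member of the list, so it is zero. \hfill$\square$

\section{Parameters of representations of $\GLL$}\label{s:triples}

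It remains to prove Theorem \ref{th:triples}. Let $G=\GLL$ and $\rho=\rho_{q^{-n},\pi}$.

\punct{Fixed vectors.}
Let $|\W|=k$. In a chart with flag $\W$ we have
$$L^2(\V^n)=\ell^2\bigl(\Hom(\F^n,\F^k)\bigr)\otimes L^2(E^\infty).$$
By Lemma \ref{l:mautner} and the Hewitt--Savage law, the $Q(\W)$-fixed vectors are those that do
not depend on $x\in E^\infty$. So for $\rho$ the space $H(\W)$ consists of the functions on
$k\times n$ matrices that satisfy (\ref{eq:model}).

The stabilizer in $\GL(n,\F)$ of a matrix of rank $j$ is conjugate to the group $M_j$ of invertible
block matrices
$$\begin{pmatrix}1_j&0\\ *&*\end{pmatrix}.$$
Hence $H(\W)\ne0$ if and only if $\pi^{M_j}\ne0$ for some $j\le\min(k,n)$.

Let $k$ be the least number with $\pi^{M_k}\ne0$; it exists since $M_n$ is trivial. Then the
functions in $H(\W)$ are supported on the orbit of $v_0=(1_k\ \,0)$, and $\phi\mapsto\phi(v_0)$
identifies $H(\W)$ with $\pi^{M_k}$. For $g\in\GL(k,\F)$ we have
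$$\phi(g^{-1}v_0)=\pi\bigl(\mathrm{diag}(g,1_{n-k})\bigr)\phi(v_0).$$
So the triple of $\rho$ is $(q^{-n},k,\pi^{M_k})$.

\punct{Proof of Theorem \ref{th:triples}.}
For an irreducible representation $\tau$ of $\GL(j,\F)$, let $\tau\times1$ be the representation of
$\GL(n,\F)$ parabolically induced from $\tau$ and the trivial representation of $\GL(n-j,\F)$. By
Frobenius reciprocity, the multiplicity of $\tau$ in $\pi^{M_j}$ equals that of $\pi$ in
$\tau\times1$. By the Pieri rule \cite{Zel}, $\tau\times1$ is multiplicity free. The labels of its
components are obtained from the label of $\tau$ by adding $n-j$ boxes to $\lambda(\mathbf1)$, no
two in one column.

The diagram $\lambda(\mathbf1)=(\lambda_1,\lambda_2,\dots)$ of $\pi$ has $\lambda_1=\ell(\pi)$
columns. So at most $\ell(\pi)$ boxes can be removed from it in this way. Removing exactly
$\ell(\pi)$ boxes is possible in only one way, and it leaves $(\lambda_2,\lambda_3,\dots)$.
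Therefore $k=n-\ell(\pi)$ and $\pi^{M_k}\simeq\pi^\flat$.

Conversely, an irreducible representation $\tau$ of $\GL(k,\F)$ equals $\pi^\flat$ for some
irreducible representation $\pi$ of $\GL(n,\F)$ exactly when a first row of length $n-k$ can be
added to its diagram $\lambda(\mathbf1)$. This means $n-k\ge\ell(\tau)$. By Theorem
\ref{th:main}, there are no other irreducible representations with $z>0$. \hfill$\square$

\end{document}
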